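# A short proof of Marazza's theorem on integral models with Γ₁(p)-level structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marazza proved that Shadrach's unitary Γ₁(p)-model is not normal outside one Drinfeld signature, and that the Haines–Stroh Siegel model is topologically flat but not flat in genus at least two. We give a short proof. Non-normality comes from one fraction over a discrete valuation ring. Non-flatness comes from one endomorphism of a product of two supersingular elliptic curves. The same arguments show that the unitary model is non-normal at every point of its special fibre, and that the flat closure of the Siegel model is not normal.

## 1. Introduction

Throughout, $p$ is an odd prime, $q=p-1\ge 2$, and $k=\overline{\mathbb F}_p$. The level away from $p$ is fixed and sufficiently small.

### The models

Let $\mathcal A_0/\mathbb Z_p$ be the Rapoport–Zink model with Iwahori level [RZ] in one of the following two cases.

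**Unitary case.** The Shimura datum comes from a division algebra $D$ of degree $n$ over an imaginary quadratic field, with $D\otimes\mathbb Q_p\cong M_n(\mathbb Q_p)\times M_n(\mathbb Q_p)$. Apply the idempotent $e_{11}$ of the first factor to the $p$-divisible groups of the universal abelian schemes $A_i$. This gives a chain of degree $p$ isogenies
$$X_0\to X_1\to\cdots\to X_n=X_0$$
with composite $p$. Let $d$ be the rank of $\operatorname{Lie}X_i:=e_{11}\operatorname{Lie}A_i$. The signature is $(n-d,d)$, and as in [Sh] it is indefinite: $1\le d\le n-1$.

**Siegel case.** Here $\mathcal A_0$ classifies chains $A_0\to\cdots\to A_n$ of degree $p$ isogenies of $n$-dimensional abelian schemes. The ends carry principal polarizations $\lambda_0,\lambda_n$, and $\lambda_n$ pulls back to $p\lambda_0$.

In both cases let $G_i$ be the kernel of the $i$-th isogeny, $1\le i\le n$. Let $R$ be a local ring of $\mathcal A_0$, or the ring of a small affine open. By Oort–Tate theory [OT], $G_i$ and its Cartier dual are
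$$G_i=\operatorname{Spec}R[z]/(z^p-a_iz),\qquad G_i^*=\operatorname{Spec}R[z]/(z^p-b_iz),\qquad a_ib_i=w,$$
with zero sections $z=0$ and a universal constant $w\in p\mathbb Z_p^\times$.

The Γ₁(p)-model $\mathcal A_1$ is the finite $\mathcal A_0$-scheme of Oort–Tate generators. Over $R$ it is, by definition, $\operatorname{Spec}S$, where
$$S=R[u_1,\dots,u_n]/(u_i^q-a_i)_i\tag{1}$$
in the unitary case (Haines–Rapoport [HR], Shadrach [Sh]), and
$$S=R[u_1,v_1,\dots,u_n,v_n]/(u_i^q-a_i,\ v_i^q-b_i,\ u_iv_i-u_1v_1)_i\tag{2}$$
in the Siegel case (Haines–Stroh; see [Li], [Ma]).

### The theorem

**Theorem.**

1. *In the unitary case, $\mathcal A_1$ is regular if $d=1$. If $d\ge2$, it is not normal; in fact it is non-normal at every point of its special fibre.*
2. *In the Siegel case, $\mathcal A_1$ is topologically flat, meaning that its generic fibre is dense. If $n=1$, it is regular and flat over $\mathbb Z_p$. If $n\ge2$, it is not flat over $\mathbb Z_p$, and the scheme-theoretic closure of its generic fibre is not normal.*

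Without the last clause of each part, this is the main theorem of Marazza [Ma].

### Previous work

The regular unitary case is due to Haines and Rapoport [HR, Corollary 3.4.3], and the elliptic curve case is classical.

Marazza works on Γ₁(p)-local models. For non-normality he counts their irreducible components by Kummer theory, separates cases according to $\gcd(p-1,d)$, and constructs a suitable alcove. For non-flatness he derives a relation between matrix coordinates on the symplectic local model and finds a point where one of its coefficients is nonzero. He asks whether the flat closure is normal, and reports computer evidence against this for $\mathrm{GSp}_4$ [Ma, §3.3].

Pappas and Rapoport [PR] have since developed a general theory of such models, based on toric schemes and a theorem on divisors of local models. They give a criterion for failure of regularity in codimension one. They deduce topological flatness from the fact that $\mathcal A_0$ is the quotient of $\mathcal A_1$ by a finite group. They also discuss non-flatness, and report computer calculations indicating that the flat closure can be non-normal (see their introduction).

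### What is new

The new contribution is the proof of the two negative assertions, in §3 and §4. Both arguments take place directly in the rings (1) and (2). They need no Γ₁(p)-local model, root stack, toric scheme, alcove, or equation of a local model. They also do not need the non-emptiness of particular Kottwitz–Rapoport strata.

These arguments give the two additional clauses of the theorem in a few more lines. The second clause answers Marazza's question for all $n\ge2$ and all odd $p$.

The positive assertions are proved in §5 and §6 by streamlined versions of known arguments. An appendix gives a short proof of Marazza's other theorem, on the normalization in signature $(1,n-1)$.

## 2. Preliminaries

We quote two standard facts. Both concern Iwahori level only.

**(A)** *The scheme $\mathcal A_0$ is flat over $\mathbb Z_p$, and its special fibre is reduced and non-empty.*

Flatness and reducedness are due to Görtz [G1], [G2], on whose work [Ma] also relies. In the unitary case the special fibre is non-empty because $\mathcal A_0$ is proper, $D$ being a division algebra; see [Ko, §5] and [Ha]. In the Siegel case we will write down the point that we need.

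The second fact is used only for regularity. Let $\varphi_i$ be the endomorphism of $\mathcal O^n$ that multiplies the basis vector $e_i$ by $p$ and fixes the others. Let $M_n/\mathbb Z_p$ classify families of line bundle quotients $\ell_i:\mathcal O^n\to Q_i$, for $i\in\mathbb Z/n$, such that $\varphi_i$ induces a map $Q_{i-1}\to Q_i$.

**(B)** ([RZ, Chapter 3], [Ha, §6].) *In the unitary case with $d=1$, there are a smooth surjection $U\to\mathcal A_0$ and a smooth map $U\to M_n$ under which the chains $\operatorname{Lie}X_\bullet$ and $Q_\bullet$ have isomorphic pullbacks. In the Siegel case with $n=1$, the same holds for $M_2$ and the chain $A_0\to A_1\to A_0$ formed by the isogeny and its dual.*

We also need two elementary observations.

**Determinants.** Let $L_i$ be a matrix over $R$ of the map on Lie algebras induced by the $i$-th isogeny. The cotangent module of $G_i$ along the zero section is $(z)/(z^2)\cong R/(a_i)$. Since $G_i$ is the kernel of the isogeny, this module is also the cokernel of the transpose of $L_i$. (In the unitary case, apply $e_{11}$ to the corresponding statement for $A_{i-1}\to A_i$.) Taking zeroth Fitting ideals gives
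$$(a_i)=(\det L_i).\tag{3}$$
This observation also appears in [Li] and [Ma].

**Symmetry.** The group $\Gamma=\mu_q(\mathbb Z_p)^n$ acts on $\mathcal A_1$ over $\mathcal A_0$ by $u_i\mapsto\zeta_iu_i$ and, in the Siegel case, $v_i\mapsto\zeta_i^{-1}v_i$.

*This action is transitive on the points of every fibre of $\mathcal A_1\to\mathcal A_0$ in characteristic $p$.*

It suffices to check this on geometric points. For (1), each $u_i$ is determined up to a $q$-th root of unity. For (2), the equation $a_ib_i=0$ shows that one of $u_i,v_i$ vanishes at all points of the fibre, and the other is determined up to a $q$-th root of unity.

## 3. The unitary model is not normal for $d\ge2$

Let $R$ be the local ring of $\mathcal A_0$ at a generic point $x$ of its special fibre. By (A), $p$ is not a zero divisor in $R$ and $R/(p)$ is a field. So $R$ is a discrete valuation ring with uniformizer $p$.

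Since $L_n\cdots L_1=p\cdot\mathrm{id}$, equation (3) gives $(a_1\cdots a_n)=(p^d)$. Each $a_i$ divides $p$, so exactly $d$ of them are uniformizers. Choose two of these, $a_i$ and $a_j$ with $i\ne j$, and consider
$$\frac{u_i}{u_j}=\frac1{a_j}\,u_iu_j^{q-1}\in S[1/p].$$
This element is integral over $S$, because its $q$-th power is $a_i/a_j\in R$. But $S$ is free over $R$ on the monomials with all exponents less than $q$. The monomial $u_iu_j^{q-1}$ is one of them, and $1/a_j\notin R$. So the element does not lie in $S$, and $S$ is not normal.

By transitivity of $\Gamma$, the scheme $\mathcal A_1$ is non-normal at every point above $x$. Since $\mathcal A_1\to\mathcal A_0$ is flat, every point of the special fibre of $\mathcal A_1$ is a specialization of a point above some such $x$. Localizations of normal rings are normal, so no point of the special fibre is a normal point of $\mathcal A_1$. ∎

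## 4. The Siegel model is not flat for $n\ge2$

**Step 1: a point.** Let $E/k$ be a supersingular elliptic curve. Let $\gamma:E\to E'$ be the quotient by a cyclic subgroup of order $p-1$, with dual $\hat\gamma$. Give $P=E\times E'$ its product polarization. Following Kani's construction [Ka], consider the endomorphism $f$ of $P$ and its Rosati adjoint $f^\dagger$:
$$f=\begin{pmatrix}1&-\hat\gamma\\ \gamma&1\end{pmatrix},\qquad f^\dagger=\begin{pmatrix}1&\hat\gamma\\ -\gamma&1\end{pmatrix},\qquad f^\dagger f=1+\deg\gamma=p.$$
Thus $f$ has degree $p^2$ and multiplies the polarization by $p$. As $P$ is supersingular, $\ker f$ is an extension of $\alpha_p$ by $\alpha_p$. Because of their diagonal entries, *both $f$ and $f^\dagger$ have nonzero differential.*

Start from $A_0=P\times E^{n-2}$. Factor $f\times\mathrm{id}$ into two isogenies $A_0\to A_1\to A_2$ of degree $p$. Then apply Frobenius to the last $n-2$ factors, one at a time. With the product polarizations at both ends and any level structure, this defines a point $x\in\mathcal A_0(k)$.

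Let $R$ be the local ring at $x$. At $x$, every $G_i$ and every $G_i^*$ is $\alpha_p$. So all the $a_i$ and $b_i$ vanish at $x$.

**Step 2: $a_1a_2$ is a unit times $p$.** Over $R$, the polarization condition shows that multiplication by $p$ on $A_0$ factors as $A_0\to A_2\to A_0$. At $x$ these two maps are $f\times\mathrm{id}$ and $f^\dagger\times p$. Let $L=L_2L_1$ and $N$ be their matrices on Lie algebras over $R$. Multiplying $NL=p\cdot\mathrm{id}$ on the right by the adjugate of $L$ gives
$$\det(L)\,N=p\operatorname{adj}(L).$$
By Step 1, at $x$ the matrix $N$ is nonzero and $L$ has rank at least $n-1$. Hence $N$ and $\operatorname{adj}(L)$ each have an entry that is a unit of $R$. Comparing the ideals generated by the entries of the two sides gives $(\det L)=(p)$. By (3),
$$a_1a_2=cw\qquad\text{for some }c\in R^\times.\tag{4}$$

**Step 3: a torsion element.** In the ring (2), put $t=u_1v_1=u_2v_2$ and $m=u_1^{q-1}u_2$. Then
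$$m\cdot v_1^{q-1}v_2=t^q=w,\qquad m\cdot u_1u_2^{q-1}=a_1a_2=cw.$$
So $m$ divides $p$ and annihilates
$$\xi=u_1u_2^{q-1}-c\,v_1^{q-1}v_2.$$
Therefore $p\xi=0$.

Since all $a_i,b_i$ vanish at $x$, evaluation at $x$ extends to a homomorphism
$$S\longrightarrow k[U_1,U_2]/(U_1^q,U_2^q)$$
that sends $u_1,u_2$ to $U_1,U_2$ and all other variables to zero. It sends $\xi$ to $U_1U_2^{q-1}\ne0$. Thus $S$ has nonzero $p$-torsion, and $\mathcal A_1$ is not flat. ∎

The two monomials in $\xi$ are those of Marazza's torsion element. Relation (4) replaces his computations on the local model.

## 5. Topological flatness and the flat closure

**The Siegel model is topologically flat.** We use symmetry, as do [Ma] and [PR]. Let $Z\subset\mathcal A_1$ be the closure of the generic fibre. It is stable under $\Gamma$. Setting $t=u_1v_1$ and eliminating $v_i=t/u_i$ gives
$$S[1/p]=R[1/p][u_1,\dots,u_n,t]/(u_i^q-a_i,\ t^q-w).$$
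So the image of $Z$ in $\mathcal A_0$ contains the generic fibre. This image is closed, because $\mathcal A_1\to\mathcal A_0$ is finite. By (A), it is all of $\mathcal A_0$. Hence $Z$ meets every fibre in characteristic $p$, and by transitivity it contains every point of that fibre. ∎

**The flat closure is not normal for $n\ge2$.** Take $R$ and $S$ as in §4, and let $\bar S$ be the image of $S$ in $S[1/p]$. This is the ring of the flat closure over $R$, and it is nonzero by the preceding paragraph. All $u_i,v_i$ are nilpotent modulo the maximal ideal of $R$. So $\bar S$ is local, with the same residue field as $R$, and $\Gamma$ acts trivially on this field.

By (4), the element $\theta=u_1u_2/t\in S[1/p]$ satisfies $\theta^q=c$. If $\bar S$ were normal, $\theta$ would therefore be a unit of $\bar S$. But $(-1,1,\dots,1)\in\Gamma$ sends $\theta$ to $-\theta$. The nonzero residue of $\theta$ would then equal its own negative, which is impossible for odd $p$. ∎

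## 6. The regular cases

Consider the unitary case with $d=1$. Put
$$B=\mathbb Z_p[x_1,\dots,x_n]/(x_1\cdots x_n-p),$$
$$T=B[u_1,\dots,u_n]/(u_i^q-x_i)_i=\mathbb Z_p[u_1,\dots,u_n]/\big((u_1\cdots u_n)^q-p\big).$$

*The ring $T$ is a regular domain, flat over $\mathbb Z_p$.* It is flat because its defining equation is nonzero modulo $p$. The ring $T[1/p]$ is a Laurent polynomial ring over the field $\mathbb Q_p(p^{1/q})$. Finally, a prime of $T$ containing $p$ contains some $u_i$. This $u_i$ is not a zero divisor, and $T/(u_i)$ is a polynomial ring over $\mathbb F_p$. So $T$ is regular at that prime too.

Let $\widetilde M\to M_n$ be the $\mathbb G_m^n$-torsor of trivializations of the $Q_i$. A point of $\widetilde M$ consists of scalars $x_i$ and surjective linear forms $\ell_i$ satisfying
$$\ell_i\varphi_i=x_i\ell_{i-1}\qquad(i\in\mathbb Z/n).$$
Going once around the cycle gives $x_1\cdots x_n=p$. Now evaluate the equations on $e_j$, and put $y_j=\ell_j(e_j)$. The equations with $i\ne j$ say exactly that
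$$\ell_{j+s}(e_j)=x_{j+s}\cdots x_{j+1}\,y_j\qquad(1\le s\le n-1).$$
The equation with $i=j$ becomes $py_j=x_1\cdots x_ny_j$, which is automatic. So $\widetilde M$ is the open subscheme of $\operatorname{Spec}B[y_1,\dots,y_n]$ where all $\ell_i$ are surjective. In particular it is smooth over $B$.

By (B), the scheme $\mathcal A_0$ therefore has a smooth cover $U'$ that is smooth over $B$ and on which $L_i=x_i$. By (3), $a_i$ and $x_i$ differ locally by a unit. As $q$ is invertible, this unit is a $q$-th power after an étale cover. After passing to this cover and rescaling the $u_i$, formula (1) gives
$$U'\times_{\mathcal A_0}\mathcal A_1\cong U'\times_{\operatorname{Spec}B}\operatorname{Spec}T.$$
The left side is a smooth cover of $\mathcal A_1$, and the right side is smooth over $T$. Hence $\mathcal A_1$ is regular and flat over $\mathbb Z_p$.

In the Siegel case with $n=1$, the last relation in (2) is vacuous. So (2) is the ring (1) for the chain $A_0\to A_1\to A_0$, whose kernels are $G_1$ and $G_1^*$. The same argument applies, using $M_2$. This completes the proof of the theorem. ∎

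## Appendix. The normalization in signature $(1,n-1)$

In this signature the standard chart of the Iwahori local model is $\operatorname{Spec}B$, where the $x_i$ are the transition maps of the rank one subbundles [G1]. The determinants on the quotient bundles are $p/x_i$. The Γ₁(p)-local model of [Sh] and [Ma] is accordingly the spectrum of
$$C=B[v_1,\dots,v_n]\Big/\Big(v_i^q-\prod_{j\ne i}x_j\Big)_i.$$

**Proposition** (Marazza [Ma, §3.2]). *Let $g=\gcd(q,n-1)$, and let $I$ be the set of vectors in $\mathbb Z_{\ge0}^n$ with sum $g$. Then $\operatorname{Spec}C$ has $g$ irreducible components, and the normalization of each is the spectrum of*
$$\frac{\mathbb Z_p[z_\alpha:\alpha\in I]}{\big(z_\alpha z_\beta-z_{\alpha'}z_{\beta'}\ \ (\alpha+\beta=\alpha'+\beta'),\quad (z_{ge_1}\cdots z_{ge_n})^{q/g}-p\big)}.$$

*Proof.* The schemes $Y=\operatorname{Spec}T[1/p]$ and $Y'=\operatorname{Spec}C[1/p]$ are $\Gamma$-torsors over $\operatorname{Spec}B[1/p]$, and $Y$ is connected. As in [Ma], define $Y\to Y'$ by $v_i\mapsto\prod_{j\ne i}u_j$. This map is equivariant for the homomorphism
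$$\rho:\Gamma\to\Gamma,\qquad \rho(\zeta)_i=\prod_{j\ne i}\zeta_j.$$
The kernel of $\rho$ is the diagonal subgroup $\mu_g$, so its cokernel also has order $g$. Hence $Y'$ is a disjoint union of $g$ copies of $Y/\mu_g$.

Since $C$ is flat over $\mathbb Z_p$, the closures of these copies are the irreducible components of $\operatorname{Spec}C$. They are finite over $B$. The ring $T^{\mu_g}$ is a normal domain, finite over $B$, with generic fibre $Y/\mu_g$. It is therefore the normalization of each component.

As $g$ is invertible in $\mathbb Z_p$, taking invariants is exact. So
$$T^{\mu_g}=V/\big((u_1\cdots u_n)^q-p\big),$$
where $V\subset\mathbb Z_p[u_1,\dots,u_n]$ is spanned by the monomials of degree divisible by $g$.

The surjection $\mathbb Z_p[z_\alpha]\to V$ given by $z_\alpha\mapsto u^\alpha$ takes monomials to monomials. Its kernel is therefore spanned by differences of monomials with the same image. Two such monomials are two ways of dividing one multiset of letters $u_i$ into packets of size $g$. One can pass between them by repeatedly exchanging a letter of one packet with a letter of another, and each exchange is one of the displayed quadratic relations. Finally, $(z_{ge_1}\cdots z_{ge_n})^{q/g}$ maps to $(u_1\cdots u_n)^q$. ∎
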